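\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\frow}{{}^\frown}
\newcommand{\res}{\restriction}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Many rigid openly generated Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06E05, 03E05}
\keywords{projective Boolean algebra, openly generated, Freese--Nation property, rigid}

\begin{abstract}
We prove in ZFC that for every cardinal $\kappa\geq\aleph_2$ there are $2^\kappa$ openly generated Boolean algebras of size $\kappa$ such that the only embeddings between them are the identity maps. In particular, there are $2^\kappa$ isomorphism types of openly generated Boolean algebras of every infinite size $\kappa\neq\aleph_1$. This answers a question of Geschke and Shelah.

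The algebras are also tightly $\sigma$-filtered. If $\kappa\geq\aleph_{n+1}$, they can be chosen to have a club of countable subalgebras any $n$ of which generate a relatively complete subalgebra. The bound $\aleph_{n+1}$ is optimal.

Moreover, for $\kappa\geq\aleph_2$ the free Boolean algebra of size $\kappa$ has $2^\kappa$ pairwise non-isomorphic relatively complete subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The projective Boolean algebras are the retracts of the free ones, and there are few of them. Koppelberg \cite{koppproj} proved that for regular uncountable $\kappa$ those of size $\kappa$ fall into just $2^{<\kappa}$ isomorphism types. For singular $\kappa$ she obtained the maximal number $2^\kappa$.

A Boolean algebra is openly generated if club many of its countable subalgebras are relatively complete. The standard reference for this class is \cite{heinsha}. It contains the projective algebras, and the two classes agree up to size $\aleph_1$. From $\aleph_2$ on they differ. \v S\v cepin \cite{scepin} showed this using symmetric powers of Cantor cubes, and by a theorem of Shapiro \cite{shapiro} an openly generated algebra need not even embed into a free one.

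Fuchino obtained $2^\kappa$ pairwise non-isomorphic openly generated algebras of regular size $\kappa$ from a non-reflecting stationary subset of $\kappa$ consisting of ordinals of cofinality $\aleph_1$ (see \cite{heinsha}). Geschke and Shelah \cite{gesh} reached the same conclusion for $\kappa>\aleph_1$ from the weaker assumption that some abelian group of size $\kappa$ is almost free but not free. This assumption fails at weakly compact cardinals. Relative to large cardinals, it can fail everywhere above the first fixed point of the $\aleph$-function \cite{mashe}. Geschke and Shelah asked whether the number of isomorphism types is $2^\kappa$ for every infinite $\kappa\neq\aleph_1$. We know of no later progress on this question.

We show that the answer is yes, and that much more is true. For every $\kappa\geq\aleph_2$, regular or singular, there is in ZFC a family of $2^\kappa$ openly generated algebras of size $\kappa$ in which no member embeds into another, and no member has a one-to-one endomorphism other than the identity (Theorem \ref{main}). These algebras are tightly $\sigma$-filtered and, like all openly generated algebras, c.c.c. So for $\kappa\geq\aleph_2$ the theorem also strengthens the results of \cite[Section 3]{gesh} on the number of tightly $\sigma$-filtered c.c.c.\ algebras.

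The result persists arbitrarily close to projectivity. Call an algebra $n$-additive if it has a club of countable subalgebras any $n$ of which generate a relatively complete subalgebra. Milovich \cite{milovich} proved that $n$-additive algebras of size at most $\aleph_n$ are projective. We obtain $n$-additive families as above in every size $\kappa\geq\aleph_{n+1}$.

The algebras of Geschke and Shelah are almost free. Ours are almost free when $\kappa=\aleph_{n+1}$, but this cannot be required for all $\kappa$. Instead of the failure of freeness we use an invariant that is not affected by reflection of stationary sets. To an edge of a hypergraph we attach a generator, which may fail to have a projection onto the subalgebra generated by several elementary submodels. A counting argument shows that this failure is preserved by every embedding.

Several ingredients have earlier sources. Our defining relations are a partite variant of those of Milovich's hypergraph spaces, and he also uses submodels in general position to refute relative completeness \cite[Section 2]{milovich}. Coding stationary sets by ladder systems is a standard method, used for instance in \cite{gesh}. The idea of getting rigidity by planting mutually non-embeddable algebras below all elements is Shelah's; see \cite{sh136} and \cite[Example 2.15]{shnon}.

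In the last section we give a second, independent construction, modelled on \v S\v cepin's symmetric square. It shows that $2^\kappa$ isomorphism types already occur among the relatively complete subalgebras of the free algebra of size $\kappa\geq\aleph_2$.

\section{Basic definitions and preliminary lemmas}

We write $\langle X\rangle$ for the subalgebra generated by $X$, $B\res a$ for the relative algebra $\{b\in B:b\leq a\}$, and $\Fr(\kappa)$ for the free Boolean algebra on $\kappa$ generators.

\begin{defn}
Let $A$ be a subalgebra of $B$. For $b\in B$ consider the filter $\{a\in A:b\leq a\}$. Its least element, if there is one, is the {\em projection} of $b$ onto $A$. If all these filters are principal, then $A$ is {\em relatively complete} in $B$, written $A\leq_{\rc}B$. If they are all countably generated, we write $A\leq_\sigma B$.

$B$ is {\em tightly $\sigma$-filtered} if there are a limit ordinal $\delta$ and a generating sequence $(b_\xi)_{\xi<\delta}$ of $B$ with $\langle\{b_\xi:\xi<\eta\}\rangle\leq_\sigma B$ for all $\eta<\delta$.

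Let $1\leq n<\omega$. $B$ is {\em $n$-additive} if there is a club $\mathcal C\subseteq[B]^{\leq\aleph_0}$ of subalgebras such that $\langle C_1\cup\dots\cup C_n\rangle\leq_{\rc}B$ for all $C_1,\dots,C_n\in\mathcal C$. $B$ is {\em openly generated} if it is $1$-additive.
\end{defn}

Since the $C_i$ need not be distinct, $(n+1)$-additivity implies $n$-additivity. The following known facts are not needed for the proof of Theorem \ref{main}, but they are used afterwards. Parts a) and c) are due to \v S\v cepin (see \cite{heinsha,koppproj}), and b) is contained in \cite[Theorem 2.10]{milovich}.

\begin{lemma}\label{known}
\begin{itemize}
\item[a)] Projective Boolean algebras are $n$-additive for every $n$.
\item[b)] Every $n$-additive Boolean algebra of size at most $\aleph_n$ is projective.
\item[c)] A projective Boolean algebra of infinite size $\lambda$ is free if none of its ultrafilters is generated by fewer than $\lambda$ elements.
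\end{itemize}
\end{lemma}

Throughout, $\chi$ is a regular cardinal so large that all objects under discussion belong to $\mathcal H(\chi)$. A {\em model} is an elementary submodel of $(\mathcal H(\chi),\in)$ of size less than $\chi$. Thus models are elements of $\mathcal H(\chi)$. Recall that if $M$ is a model, $X\in M$ and $|X|\subseteq M$, then $X\subseteq M$.

For a $d$-tuple $e=(e_j)_{j<d}$ and $j<d$, the $j$-th {\em face} of $e$ is the function $e^j:=e\res(d\setminus\{j\})$.

\begin{defn}
A sequence $(M_i)_{i<d}$ of models {\em contains} $p$ if $p\in M_i$ for all $i<d$. It {\em splits} a $d$-tuple $e$ if there is a permutation $\pi$ of $d$ such that
$$e_j\in M_i\iff i\neq\pi(j)\qquad\text{for all }i,j<d.$$
If $\pi$ is the identity, the sequence splits $e$ {\em in order}. A {\em $d$-frame} is a sequence $(M_i)_{i<d}$ of models such that $M_j\in M_i$ whenever $i<j<d$.
\end{defn}

We allow $d=0$; the empty frame splits the empty tuple in order. The next lemma is a version for models of the usual argument for polarized partition relations.

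\begin{lemma}\label{box}
Let $R\subseteq V^d\times W^d$. Let $(M_i)_{i<d}$ be a frame that contains $R$, $V$ and $W$ and splits $e$ in order. Suppose that $(e,b)\in R$, where $b_j\in M_j$ for all $j<d$. Then for every positive integer $m$ there are $m$-element sets $P_j\subseteq V$ and maps $f_j:\prod_{i\neq j}P_i\to W$, $j<d$, such that
$$\bigl(w,(f_j(w^j))_{j<d}\bigr)\in R\qquad\text{for all }w\in\prod_{j<d}P_j.$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d>0$. Let $Z$ be the set of all $v\in V$ that belong to $M_1,\dots,M_{d-1}$ and for which there are $b_j'\in M_j$, $0<j<d$, with
$$\bigl((v,e_1,\dots,e_{d-1}),(b_0,b'_1,\dots,b'_{d-1})\bigr)\in R.$$
All parameters of this definition lie in $M_0$, so $Z\in M_0$. Since $e_0\in Z\setminus M_0$, the set $Z$ is infinite. Choose $P_0\subseteq Z$ of size $m$, and for $v\in P_0$ choose witnesses $b'_j=c_j(v)$. For $0<j<d$ the finite set $P_0$ and the finite function $c_j$ belong to $M_j$.

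Let $W'$ be the set of functions from $P_0$ to $W$. Let $R'$ be the set of all pairs $((w_1,\dots,w_{d-1}),(c'_1,\dots,c'_{d-1}))\in V^{d-1}\times(W')^{d-1}$ for which there is $b^*\in W$ with
$$\bigl((v,w_1,\dots,w_{d-1}),(b^*,c'_1(v),\dots,c'_{d-1}(v))\bigr)\in R\qquad\text{for all }v\in P_0.$$
The frame $(M_1,\dots,M_{d-1})$ contains $R'$ and $W'$, and $R'$ holds of $(e_1,\dots,e_{d-1})$ and $(c_1,\dots,c_{d-1})$. The inductive hypothesis gives sets $P_j$ and maps $f'_j$, $0<j<d$, for $R'$. For $j>0$ let $f_j(w^j)$ be the value of the function $f'_j(w\res(d\setminus\{0,j\}))$ at $w_0$. Let $f_0(w^0)$ be a witness $b^*$ to the fact that $R'$ holds of $w^0$ and the corresponding values of the $f'_j$.
\end{proof}

\section{Separated families of hypergraphs}

This section contains all the set theory that we need. A {\em $d$-hypergraph on $\kappa$} is a set of $d$-tuples of ordinals below $\kappa$. Its elements are called {\em edges}.

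\begin{defn}
A family $(H_\alpha)_{\alpha\in I}$ of $d$-hypergraphs is {\em separated} if for all $\alpha\in I$ and $p\in\mathcal H(\chi)$ there is a $d$-frame containing $p$ that splits some edge of $H_\alpha$ in order and splits no edge of any $H_\beta$ with $\beta\in I\setminus\{\alpha\}$.
\end{defn}

\begin{thm}\label{separated}
Let $2\leq d<\omega$ and $\kappa\geq\aleph_d$. If $\kappa$ is regular, there is a separated family $(H_\alpha)_{\alpha<\kappa}$ of $d$-hypergraphs on $\kappa$. If $\kappa$ is singular, there is such a family of $(d+2)$-hypergraphs on $\kappa$.
\end{thm}

The proof starts from a family with one member (compare \cite[Lemma 2.7]{milovich}) and multiplies it by ladder systems.

\begin{lemma}\label{base}
For all $d<\omega$ and $p\in\mathcal H(\chi)$, some $d$-frame containing $p$ splits an element of $\omega_1\times\dots\times\omega_d$ in order.
\end{lemma}

\begin{proof}
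The case $d=0$ is trivial. For $d>0$ choose a model $M_{d-1}$ of size $\aleph_{d-1}$ that includes $\omega_{d-1}\cup\{p\}$, and choose $e_{d-1}\in\omega_d\setminus M_{d-1}$. Now apply the statement for $d-1$ to the parameter $(p,M_{d-1},e_{d-1})$.
\end{proof}

\begin{lemma}\label{step}
Let $\sigma$ be an infinite cardinal and let $(K_i)_{i\in I}$ be a separated family of $d$-hypergraphs on $\sigma$. For $i\in I$ let $\lambda_i>\sigma^+$ be regular. Then there is a separated family $(H_{i,\xi})_{i\in I,\,\xi<\lambda_i}$, where $H_{i,\xi}$ is a $(d+2)$-hypergraph on $\lambda_i$.
\end{lemma}

\begin{proof}
For each $\delta<\sup_i\lambda_i$ of cofinality $\sigma^+$ fix a cofinal set $L_\delta\subseteq\delta$ of order type $\sigma^+$. Let $L$ be the sequence of these ladders. For each $i$, use Solovay's theorem to split $\{\delta<\lambda_i:\cf(\delta)=\sigma^+\}$ into disjoint stationary sets $S_{i,\xi}$, $\xi<\lambda_i$. Put
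$$H_{i,\xi}:=\{g\frow(\gamma,\delta):g\in K_i,\ \delta\in S_{i,\xi},\ \gamma\in L_\delta\}.$$

Fix $i$, $\xi$ and $p$. By stationarity there is a model $M_{d+1}$ such that $p\in M_{d+1}$ and $\delta:=M_{d+1}\cap\lambda_i\in S_{i,\xi}$. Choose a model $M_d$ of size $\sigma$ that includes $\sigma\cup\{p,L,\delta,M_{d+1}\}$, and choose $\gamma\in L_\delta\setminus M_d$. Finally, choose a frame $(M_j)_{j<d}$ containing $(p,\gamma,\delta,M_d,M_{d+1})$ that splits some $g\in K_i$ in order and splits no edge of any $K_{i'}$ with $i'\neq i$. As $\sigma\subseteq M_d\cap M_{d+1}$, the frame $(M_j)_{j<d+2}$ splits $g\frow(\gamma,\delta)$ in order. It also contains $p$.

Suppose that this frame splits $g'\frow(\gamma',\delta')\in H_{i',\xi'}$. The entries of $g'$ lie in $M_d\cap M_{d+1}$. So the entries omitted by these two models are $\gamma'$ and $\delta'$, in some order, and $(M_j)_{j<d}$ splits $g'$. Hence $i'=i$, and therefore $\gamma'<\delta'<\lambda_i$.

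Exactly one of $\gamma'$ and $\delta'$ belongs to $M_{d+1}$. Thus $\gamma'<\delta\leq\delta'$, and consequently $\delta'\in M_d$ and $\gamma'\notin M_d$. If $\delta<\delta'$, then $L_{\delta'}\cap\delta$ is an element of $M_d$ of size at most $\sigma$, and hence a subset of $M_d$. This is impossible, because it contains $\gamma'$. So $\delta'=\delta$, which gives $\xi'=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separated}]
Let $\kappa$ be regular and put $\sigma:=\aleph_{d-2}$. By Lemma \ref{base}, the $(d-2)$-hypergraph $\omega_1\times\dots\times\omega_{d-2}$ on $\sigma$ forms a separated family with one member. Since $\kappa>\sigma^+$, Lemma \ref{step} yields the required family.

Let $\kappa$ be singular and put $\sigma:=\max\{\cf(\kappa),\aleph_d\}$. This is a regular cardinal below $\kappa$. By the regular case there is a separated family $(K_i)_{i<\cf(\kappa)}$ of $d$-hypergraphs on $\sigma$. Apply Lemma \ref{step} with regular cardinals $\lambda_i\in(\sigma^+,\kappa)$ whose supremum is $\kappa$. The resulting family has $\kappa$ members.
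\end{proof}

\section{Rigid openly generated Boolean algebras}

\begin{thm}\label{main}
Let $1\leq n<\omega$ and $\kappa\geq\aleph_{n+1}$. There is a family $(B^T)_{T\in\mathcal T}$ of Boolean algebras of size $\kappa$, with $|\mathcal T|=2^\kappa$, such that the following hold.
\begin{itemize}
\item[a)] Each $B^T$ is $n$-additive, hence openly generated, and tightly $\sigma$-filtered.
\item[b)] Let $a\in B^T$ and $a'\in B^{T'}$ be non-zero. If $B^T\res a$ embeds into $B^{T'}\res a'$, then $T=T'$ and $a\leq a'$.
\item[c)] If $h:B^T\to B^{T'}$ is an embedding, then $T=T'$ and $h$ is the identity.
\end{itemize}
\end{thm}

\subsection{The construction}
By Theorem \ref{separated} we can fix $d\geq n+1$ and a separated family $(H_\alpha)_{\alpha<\kappa}$ of $d$-hypergraphs on $\kappa$. For $\alpha<\kappa$ let $G_\alpha$ consist of the symbols
$$x_{\alpha,e}:=(0,\alpha,e)\quad\text{and}\quad u_{\alpha,f,k}:=(1,\alpha,f,k),$$
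where $e\in H_\alpha$, $f$ is a face of an edge of $H_\alpha$, and $k<\omega$. Put
$$U_{\alpha,e,k}:=\{u_{\alpha,e^j,k}:j<d\}.$$
The sets $\{x_{\alpha,e}\}\cup U_{\alpha,e,k}$, with $e\in H_\alpha$ and $k<\omega$, are called {\em forbidden}. Each of them has $d+1$ elements and is included in a single $G_\alpha$.

Partition $\kappa$ into sets $I_\xi$, $\xi<\kappa$, of size $\kappa$. Let $T\subseteq\kappa$ be non-empty. The following objects depend on $T$. Put
$$J:=\bigcup_{\xi\in T}I_\xi,\qquad G:=\bigcup_{\alpha\in J}G_\alpha,\qquad G_{<\alpha}:=\bigcup_{\beta\in J\cap\alpha}G_\beta.$$
A {\em condition} is a finite partial function from $G$ to $2$. Choose conditions $c_\alpha$, $\alpha\in J$, with $\dom(c_\alpha)\subseteq G_{<\alpha}$, in such a way that
\begin{itemize}
\item[$(*)$] for each $\xi\in T$, every condition equals $c_\alpha$ for $\kappa$ many $\alpha\in I_\xi$.
\end{itemize}
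To do this, split $I_\xi$ into pieces of size $\kappa$, one for each condition $s$. On the piece for $s$, let $c_\alpha:=s$ if $\dom(s)\subseteq G_{<\alpha}$ and $c_\alpha:=\emptyset$ otherwise.

\begin{defn}
Let $X$ be the set of all $z\in 2^G$ such that
\begin{enumerate}
\item $z^{-1}(1)$ includes no forbidden set, and
\item if $z(g)=1$ for some $g\in G_\alpha$, then $c_\alpha\subseteq z$.
\end{enumerate}
This is a closed subspace of $2^G$. Let $B=B^T$ be its algebra of clopen sets. For a condition $s$, for $g\in G$ and for $Y\subseteq G$ put
$$[s]:=\{z\in X:s\subseteq z\},\quad[g]:=\{z\in X:z(g)=1\},\quad B_Y:=\langle\{[g]:g\in Y\}\rangle.$$
\end{defn}

We have $B=B_G$, and $[g]\leq[c_\alpha]$ for $g\in G_\alpha$. If $c_\alpha=\emptyset$ and $g\in G_\alpha$, then the characteristic function of $\{g\}$ belongs to $X$. So the elements $[g]$ for such $g$ are pairwise distinct, and $|B|=\kappa$.

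\subsection{Relatively complete subalgebras}

\begin{defn}
A set $Y\subseteq G$ is {\em rooted} if $\dom(c_\alpha)\subseteq Y$ whenever $Y$ meets $G_\alpha$. It is {\em closed} if it is rooted and $x_{\alpha,e}\in Y$ implies $U_{\alpha,e,k}\subseteq Y$ for all $k$. A symbol $x_{\alpha,e}\in G$ is {\em critical} for $Y$ if $x_{\alpha,e}\notin Y$ and $U_{\alpha,e,k}\subseteq Y$ for infinitely many $k$.
\end{defn}

Unions of rooted sets are rooted, and unions of closed sets are closed. Since $\dom(c_\alpha)$ is a finite subset of $G_{<\alpha}$, induction on $\alpha$ shows that every $g\in G_\alpha$ belongs to a finite rooted set.

\begin{lemma}\label{projection}
Let $Y\subseteq G$ be closed.
\begin{itemize}
\item[a)] $B_Y\leq_\sigma B$.
\item[b)] If $b\in B$ and $b\cdot[x]=0$ for all $x$ that are critical for $Y$, then $b$ has a projection onto $B_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
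Every $b\in B$ is a finite union of non-empty sets $[s]$ with $\dom(s)$ rooted. So it is enough to study the filter of elements of $B_Y$ above such a set $b=[s]$. Let $E:=s^{-1}(1)$. If $E$ meets $G_\alpha$, then $c_\alpha\subseteq s$, because $[s]\neq\emptyset$ and $\dom(s)$ is rooted.

Let $\hat b$ be the set of those $z\in X$ that agree on $Y$ with some point of $[s]$. An element of $B_Y$ includes $b$ if and only if it includes $\hat b$. For $z\in X$ let $z^*\in2^G$ agree with $z$ on $Y$ and with the characteristic function of $E$ outside $Y$.

{\bf Claim.} $z\in\hat b$ if and only if $s\res Y\subseteq z$ and $z^*$ satisfies (1).

If $z'\in[s]$ agrees with $z$ on $Y$, then $s\res Y\subseteq z$ and $z^*\leq z'$ pointwise, so $z^*$ satisfies (1). Conversely, assume the right-hand side. Then $s\subseteq z^*$. Suppose that $g\in G_\alpha$ and $z^*(g)=1$. If $g\in Y$, then $c_\alpha\subseteq z\res Y\subseteq z^*$. Otherwise $g\in E$, and $c_\alpha\subseteq s\subseteq z^*$. Thus $z^*$ satisfies (2), and so $z^*\in[s]$. This proves the claim.

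Let $\mathcal R$ be the set of forbidden sets $r$ with $r\subseteq Y\cup E$ and $r\not\subseteq Y$. By the claim,
$$\hat b=[s\res Y]\cap\bigcap_{r\in\mathcal R}\Bigl(X\setminus\bigcap_{g\in r\cap Y}[g]\Bigr).$$
This represents $\hat b$ as an intersection of elements of $B_Y$. By compactness, these elements generate the filter in question.

If $\{x_{\alpha,e}\}\cup U_{\alpha,e,k}\in\mathcal R$, then $x_{\alpha,e}\in E\setminus Y$, as $Y$ is closed. Hence $\mathcal R$ is countable, which gives a).

Under the hypothesis of b), no element of $E$ is critical for $Y$. So for each $x_{\alpha,e}\in E\setminus Y$, only finitely many of the sets $U_{\alpha,e,k}$, $k<\omega$, are included in $Y$. As these sets are pairwise disjoint, only finitely many of them meet $E$. Therefore $\mathcal R$ is finite and $\hat b\in B_Y$.
\end{proof}

A {\em model for $B$} is a model that has $\kappa$, $(H_\alpha)_{\alpha<\kappa}$, $G$, $(c_\alpha)_{\alpha\in J}$ and $B$ as elements. If $M$ is a model for $B$, then by elementarity $G\cap M$ is closed and $B\cap M=B_{G\cap M}$.

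\begin{lemma}\label{critical}
Let $M_i$, $i<m$, be models for $B$, and let $Y:=G\cap\bigcup_{i<m}M_i$. Suppose that $x_{\alpha,e}$ is critical for $Y$. Then $m\geq d$, and if $m=d$, then $(M_i)_{i<d}$ splits $e$.
\end{lemma}

\begin{proof}
Fix $k$ with $U_{\alpha,e,k}\subseteq Y$. For $j<d$ choose $\pi(j)<m$ with $u_{\alpha,e^j,k}\in M_{\pi(j)}$. Then $\alpha$ and all $e_l$ with $l\neq j$ belong to $M_{\pi(j)}$. Since $x_{\alpha,e}\notin M_{\pi(j)}$, we have $e_j\notin M_{\pi(j)}$. It follows that $\pi$ is one-to-one. If $m=d$, it is a permutation witnessing that $e$ is split.
\end{proof}

\begin{lemma}\label{additive}
$B$ is $n$-additive and tightly $\sigma$-filtered.
\end{lemma}

\begin{proof}
Let $M_i$, $i<n$, be models for $B$. The set $Y:=G\cap\bigcup_{i<n}M_i$ is closed. Since $n<d$, nothing is critical for it, by Lemma \ref{critical}. Lemma \ref{projection} now gives
$$\Bigl\langle\bigcup_{i<n}(B\cap M_i)\Bigr\rangle=B_Y\leq_{\rc}B.$$
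The traces on $B$ of the countable models for $B$ include a club, so $B$ is $n$-additive.

Wellorder $G$ so that $G_\beta$ precedes $G_\alpha$ for $\beta<\alpha$, and so that inside each $G_\alpha$ the symbols $u_{\alpha,f,k}$ precede the symbols $x_{\alpha,e}$. The order type is a limit ordinal, and all initial segments are closed. By Lemma \ref{projection} a), the corresponding enumeration of the generators $[g]$ shows that $B$ is tightly $\sigma$-filtered.
\end{proof}

\subsection{Embeddings}
A split edge prevents the existence of a projection. The next lemma says that this remains true in every algebra into which we embed.

\begin{lemma}\label{key}
Let $\alpha\in J$ and $a\in B$ satisfy $0\neq[c_\alpha]\leq a$. Let $C$ be any Boolean algebra, let $a'\in C$, and let $h:B\res a\to C\res a'$ be an embedding. Let $(M_j)_{j<d}$ be a frame of models for $B$ that contains $\alpha$, $h$ and $C$ and splits $e\in H_\alpha$ in order. Then $h([x_{\alpha,e}])$ has no projection onto
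$$D:=\Bigl\langle\bigcup_{j<d}(C\cap M_j)\Bigr\rangle.$$
\end{lemma}

\begin{proof}
For $w\in H_\alpha$ and $k<\omega$ put
$$\mathbf x_w:=h([x_{\alpha,w}]),\qquad\mathbf u_{w,k}:=\prod_{j<d}h([u_{\alpha,w^j,k}]).$$
By (1), $\mathbf x_w\cdot\mathbf u_{w,k}=0$. Say that $y\in C$ {\em interpolates at $w$} if $\mathbf x_w\leq y$ and $y\cdot\mathbf u_{w,k}=0$ for all $k$.

Suppose that $y$ is the projection of $\mathbf x_e$ onto $D$. Since $e^j\in M_j$ for all $j$, each $\mathbf u_{e,k}$ belongs to $D$. Hence $y$ interpolates at $e$. Choose finite sets $F_j\subseteq C\cap M_j$ with $y\in\langle\bigcup_jF_j\rangle$, and let $t$ be a positive integer bounding their sizes. Note that $F_j\in M_j$.

Let $R$ be the set of all $(w,(F'_j)_{j<d})\in H_\alpha\times([C]^{\leq t})^d$ such that some element of $\langle\bigcup_jF'_j\rangle$ interpolates at $w$. The frame contains $R$, and $(e,(F_j)_{j<d})\in R$. Apply Lemma \ref{box} with some $m>dt$. We obtain a set $P=\prod_{j<d}P_j\subseteq H_\alpha$ of size $m^d$ and maps $f_j$. The union $F$ of all values of the $f_j$ satisfies
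$$|F|\leq d\,t\,m^{d-1}<m^d,$$
and for every $w\in P$ some $y_w\in\langle F\rangle$ interpolates at $w$.

{\bf Claim.} The family $(y_w)_{w\in P}$ is independent.

Fix pairwise distinct numbers $k_w<\omega$, $w\in P$. Given $Q\subseteq P$, let
$$E:=\{x_{\alpha,w}:w\in Q\}\cup\bigcup_{w\in P\setminus Q}U_{\alpha,w,k_w}.$$
Suppose that $w\in Q$ and $U_{\alpha,w,k}\subseteq E$. Then $k=k_{w'}$ for a unique $w'\in P\setminus Q$, and $w$ has the same faces as $w'$. As $d\geq2$, this means $w=w'$, which is absurd. So $E$ includes no forbidden set.

Pick $z\in[c_\alpha]$. The function that agrees with $z$ on $G_{<\alpha}$, is $1$ on $E$, and is $0$ elsewhere satisfies (1) and (2). Hence $\prod_{g\in E}[g]\neq0$. Applying $h$, we get
$$0\neq\prod_{w\in Q}\mathbf x_w\cdot\prod_{w\in P\setminus Q}\mathbf u_{w,k_w}\leq\prod_{w\in Q}y_w\cdot\prod_{w\in P\setminus Q}-y_w.$$
This proves the claim.

By the claim, $\langle F\rangle$ has at least $2^{m^d}$ atoms. But it has at most $2^{|F|}$ atoms, a contradiction.
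\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal T$ be a family of $2^\kappa$ subsets of $\kappa$, none included in another. Part a) is Lemma \ref{additive}.

For b) write $B:=B^T$ and $B':=B^{T'}$, and let $J'$ and $G'$ be the sets associated with $T'$. Let $h:B\res a\to B'\res a'$ be an embedding, and suppose that the conclusion fails. Using $(*)$, we choose $\alpha\in J$ as follows.
\begin{itemize}
\item[I.] If $T\neq T'$, take $\xi\in T\setminus T'$ and $\alpha\in I_\xi$ with $0\neq[c_\alpha]\leq a$. Then $\alpha\notin J'$.
\item[II.] If $T=T'$ and $a\not\leq a'$, take $\alpha\in J$ with $0\neq[c_\alpha]\leq a\cdot-a'$. Then $a'\cdot[x_{\alpha,w}]=0$ for all $w\in H_\alpha$.
\end{itemize}
Since our hypergraphs form a separated family, there is a frame $(M_j)_{j<d}$ of models for both $B$ and $B'$ that contains $\alpha$ and $h$, splits some $e\in H_\alpha$ in order, and splits no edge of any $H_\beta$ with $\beta\neq\alpha$.

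We now work in $B'$. The set $Y:=G'\cap\bigcup_jM_j$ is closed. By Lemma \ref{critical}, every symbol in $G'$ that is critical for $Y$ has the form $x_{\alpha,w}$. In Case I there is no such symbol in $G'$, and in Case II the corresponding elements of $B'$ are disjoint from $a'$. In both cases Lemma \ref{projection} shows that every element below $a'$ has a projection onto $B'_Y=\langle\bigcup_j(B'\cap M_j)\rangle$. In particular, $h([x_{\alpha,e}])$ has one. This contradicts Lemma \ref{key}.

For c), part b) gives $T=T'$. For non-zero $a$, the map $h$ embeds $B^T\res a$ into $B^T\res h(a)$. So $a\leq h(a)$ for all $a$. Applying this also to $-a$, we see that $h(a)=a$.
\end{proof}

\subsection{The number of isomorphism types}

\begin{corollary}
For every infinite cardinal $\kappa\neq\aleph_1$ there are exactly $2^\kappa$ isomorphism types of openly generated Boolean algebras of size $\kappa$.
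\end{corollary}

\begin{proof}
There are at most $2^\kappa$ isomorphism types of Boolean algebras of size $\kappa$. For $\kappa\geq\aleph_2$ use Theorem \ref{main} with $n=1$. For $\kappa=\aleph_0$ recall that there are $2^{\aleph_0}$ isomorphism types of countable Boolean algebras, and that countable algebras are trivially openly generated.
\end{proof}

The bound $\aleph_{n+1}$ in Theorem \ref{main} is optimal. If $\aleph_1\leq\kappa\leq\aleph_n$, then all $n$-additive algebras of size $\kappa$ are projective by Lemma \ref{known}, so Koppelberg's bound $2^{<\kappa}$ applies to them. Moreover, any two of them embed into each other. Indeed, each embeds into $\Fr(\kappa)$, and for regular uncountable $\kappa$ every subset of size $\kappa$ of a free algebra has an independent subset of size $\kappa$ \cite[Theorem 9.16]{kopphand}.

As in \cite{gesh}, an algebra of size $\kappa$ is {\em almost free} if it is the union of a continuous chain of length $\kappa$ of free subalgebras of smaller size.

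\begin{corollary}\label{almostfree}
If $\kappa=\aleph_{n+1}$, the algebras in Theorem \ref{main} can be taken to be almost free.
\end{corollary}

\begin{proof}
It suffices to show that $B\cap M$ is free whenever $M$ is a model for $B$ of size $\aleph_n$ with $\omega_n\subseteq M$. The proof of Lemma \ref{additive}, applied to countable elementary submodels of $M$, shows that $B\cap M$ is $n$-additive. So it is projective by Lemma \ref{known} b).

Suppose that the ultrafilter of $B\cap M$ given by some $z\in X$ is generated by fewer than $\aleph_n$ elements. These lie in $B_Y$ for a rooted set $Y$ of size less than $\aleph_n$. By $(*)$ and elementarity, $c_\alpha=\emptyset$ for $\aleph_n$ many $\alpha\in J\cap M$. Choose such an $\alpha$ with $G_\alpha\cap Y=\emptyset$, and choose $g\in G_\alpha\cap M$.

For $i<2$ let $z_i$ agree with $z$ on $Y$, take the value $i$ at $g$, and vanish elsewhere. Then $z_0$ and $z_1$ are points of $X$ that belong to all generators of the ultrafilter. But they are separated by $[g]\in B\cap M$, a contradiction. Now Lemma \ref{known} c) applies.
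\end{proof}

Almost freeness cannot be added to Theorem \ref{main} in general. Non-freeness is a $\Pi^1_1$ property, so an almost free algebra of weakly compact size is free.

\section{Subalgebras of free Boolean algebras}

Every $A\leq_{\rc}\Fr(\kappa)$ is openly generated, since
$$A\cap M\leq_{\rc}\Fr(\kappa)\cap M\leq_{\rc}\Fr(\kappa)$$
for each model $M$ containing $A$ and $\Fr(\kappa)$. For regular uncountable $\kappa$, any two such algebras of size $\kappa$ embed into each other, by the argument just given for projective algebras. Nevertheless, their isomorphism types can code arbitrary Boolean algebras.

\begin{thm}\label{dyadic}
Let $\kappa\geq\aleph_2$ and let $C$ be a Boolean algebra with $2\leq|C|\leq\kappa$. There are $A\leq_{\rc}\Fr(\kappa)$ of size $\kappa$ and an epimorphism $\varphi:A\to C$ such that for non-zero $a\in A$, the algebra $A\res a$ is projective if and only if $\varphi(a)=0$.
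\end{thm}

\begin{proof}
Let $\Omega:=2^\kappa\times2^\kappa$. We may assume that $C=\Clop(K)$ for a closed set $K\subseteq2^\kappa\times\{\mathbf 0\}$, where $\mathbf 0$ is the zero function. Let $\mathcal U$ be the set of clopen subsets of $\Omega$ disjoint from $K$, and let $Z:=\Omega\times\{1,-1\}^{\mathcal U}$. Then $\Clop(Z)\cong\Fr(\kappa)$.

Declare $(v,t)$ and $(v',t')$ {\em equivalent} if $v=v'$ and there is $\varepsilon\in\{1,-1\}$ such that $t'(U)=\varepsilon t(U)$ for all $U\in\mathcal U$ with $v\in U$. Let $A$ be the algebra of clopen subsets of $Z$ that are unions of equivalence classes. It contains the preimages of the clopen subsets of $\Omega$, so it has size $\kappa$.

Every clopen subset of $Z$ is a finite union of sets $O\times\{t:\tau\subseteq t\}$, where $\tau$ is finite and $O$ is a non-empty clopen set that is included in or disjoint from each $U\in\dom(\tau)$. The saturation of such a set is $O\times\{t:\tau'\subseteq t\text{ or }-\tau'\subseteq t\}$, where $\tau'$ is the restriction of $\tau$ to those $U$ that include $O$. This set is clopen. Hence $A\leq_{\rc}\Clop(Z)$.

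For $a\in A$ let $N(a)$ be the clopen set of all $v\in\Omega$ whose whole fibre is included in $a$. Put $\varphi(a):=N(a)\cap K$. The fibre over a point of $K$ is a single equivalence class, so $\varphi$ is an epimorphism onto $C$.

{\bf Claim 1.} If $a\neq0$ and $\varphi(a)=0$, then $A\res a$ is projective.

The image $U_0$ of $a$ in $\Omega$ belongs to $\mathcal U$. For $(v,t)\in a$ put $r(v,t):=(v,t')$, where $t'(U):=t(U)t(U_0)$ if $v\in U$ and $t'(U):=1$ otherwise. The map $r:a\to a$ is continuous. It is constant on each equivalence class, with value in that class. So $b\mapsto r^{-1}[b]$ retracts the free algebra $\Clop(a)$ onto $A\res a$. This proves Claim 1.

{\bf Claim 2.} If $\varphi(a)\neq0$, then $A\res a$ is not projective.

Otherwise, some club $\mathcal C$ witnesses that $A\res a$ is $2$-additive. Apply Lemma \ref{base} with $d=2$ and pass to countable elementary submodels. This gives countable models $M$ and $M'$ containing $\kappa,K,A,a,\mathcal C$, and ordinals $\xi\in M\setminus M'$ and $\zeta\in M'\setminus M$ below $\kappa$. Let $D$ be the subalgebra of $A\res a$ generated by the elements of $A\res a$ that lie in $M\cup M'$. Then $D\leq_{\rc}A\res a$.

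A clopen set that belongs to a model depends only on coordinates in that model. Pick $(p,\mathbf 0)\in\varphi(a)$ and let $v:=(p,q)$, where $q$ is the characteristic function of $\{\xi,\zeta\}$. No clopen subset of $\Omega$ in $M\cap M'$ separates $v$ from $(p,\mathbf 0)$. Thus $v\in N(a)$, and $v$ belongs to no $U\in\mathcal U\cap M\cap M'$.

Let $z:=(v,\mathbf 1)$, where $\mathbf 1$ is constantly $1$. Let $z':=(v,t)$, where $t(U)=-1$ exactly if $U\in M'\setminus M$. Both points lie in $a$, and they agree on the coordinates in $M$. On the coordinates in $M'$, the point $z'$ agrees with a point equivalent to $z$, since $t(U)=-1$ for all $U\in\mathcal U\cap M'$ with $v\in U$. So no element of $D$ separates $z$ from $z'$.

For $\mu,\nu<\kappa$ and $\varepsilon\in\{1,-1\}$ let $V_\mu:=\{(p',q')\in\Omega:q'(\mu)=1\}\in\mathcal U$ and
$$E^\varepsilon_{\mu,\nu}:=\{(w,s)\in a:w\in V_\mu\cap V_\nu\text{ and }s(V_\mu)s(V_\nu)=\varepsilon\}\in A\res a.$$
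Let $y$ be the projection of $E^1_{\xi,\zeta}$ onto $D$. It contains $z$, hence also $z'$. For $k<\omega$ the set $E^1_{\xi,k}\cap E^{-1}_{\zeta,k}$ belongs to $D$ and is disjoint from $E^1_{\xi,\zeta}$. So it is disjoint from $y$.

Obtain $z_k$ from $z'$ by changing $q(k)$ to $1$. The points $z_k$ converge to $z'$, so $z_k\in y$ for large $k$. But $t(V_\xi)=t(V_k)=1$ and $t(V_\zeta)=-1$, so such a $z_k$ also lies in $E^1_{\xi,k}\cap E^{-1}_{\zeta,k}$. This contradiction proves Claim 2 and the theorem.
\end{proof}

The isomorphism type of $A$ determines the kernel of $\varphi$, and hence the isomorphism type of $C$. Since there are $2^\kappa$ isomorphism types of Boolean algebras of size $\kappa$, we obtain

\begin{corollary}
For every $\kappa\geq\aleph_2$, the algebra $\Fr(\kappa)$ has $2^\kappa$ pairwise non-isomorphic relatively complete subalgebras of size $\kappa$.
\end{corollary}

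We do not know whether Corollary \ref{almostfree} extends to all cardinals covered by the theorem of Geschke and Shelah.

\begin{question}
Let $\kappa>\aleph_1$ be the size of an almost free, non-free abelian group. Are there $2^\kappa$ almost free, openly generated Boolean algebras of size $\kappa$ that are rigid and pairwise non-embeddable?
\end{question}

\end{document}
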